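\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sM}{\mathcal M_{3,2}}
\newcommand{\sV}{\mathcal V_3}
\newcommand{\sS}{\mathcal S}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{trace}}

\title{\textbf{Positive semidefinite rank two and Hadamard square roots}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kubjas, Robeva and Robinson determined the topological and algebraic boundaries of the set of matrices of positive semidefinite rank at most two. We give an elementary proof of their theorem that needs no elimination theory, invariant theory or computer algebra. Their boundary polynomial is a product of sixteen determinants. We derive a one-line formula for it and count its $1035$ terms by hand.
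\end{abstract}

\section{Introduction}

A real matrix has rank at most $r$ when its entries are the inner products between two families of vectors in $\R^r$. Confining these vectors to a cone gives finer notions of rank. The cone of interest here is the cone $\sS^k_+$ of positive semidefinite (psd) matrices. It lies in the space $\sS^k$ of real symmetric $k\times k$ matrices, which carries the form $\langle A,B\rangle=\tr(AB)$.

\begin{definition}
The {\em psd rank} of a nonnegative $p\times q$ matrix $M$ is the least $k$ such that $M_{ij}=\langle A_i,B_j\rangle$ for some $A_1,\dots,A_p,B_1,\dots,B_q\in\sS^k_+$.
\end{definition}

This invariant governs the size of semidefinite lifts of polytopes~\cite{GPT}; see~\cite{FGPRT} for a survey. Fix $p,q\geq3$. Let $\sV$ be the variety of real $p\times q$ matrices of rank at most three, and let $\sM\subseteq\sV$ consist of the nonnegative matrices of psd rank at most two.

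\begin{definition}
The interior and the {\em topological boundary} $\partial\sM$ of $\sM$ are taken in the Euclidean topology of $\sV$. The {\em algebraic boundary} $\overline{\partial\sM}$ is the smallest real algebraic set containing $\partial\sM$.
\end{definition}

Kubjas, Robeva and Robinson~\cite[Theorem 3.6]{KRR} described both boundaries in terms of conics through three points and tangent to three lines. They also found the components of $\overline{\partial\sM}$: each is given by the vanishing of an entry, or of a polynomial of degree $24$ with $1035$ terms. Later work on the uniqueness of factorizations~\cite{DHKM} and on a semialgebraic description of $\sM$~\cite{KMO} continues this study. We are not aware of a second proof of the theorem.

The proof given here rests on three observations. First, if at most two of the $A_i$ are singular, they can be made diagonal, and rescaling off-diagonal entries then shows that a positive $M$ is an interior point. Second, $\langle uu^T,vv^T\rangle=(u^Tv)^2$, so three singular factors on each side give a $3\times3$ submatrix with a singular entrywise square root. This yields the boundary polynomial. Third, a binary quartic cannot change sign six times on the real projective line. This shows that every candidate component occurs.

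Section~\ref{sec:prelim} relates factorizations to ellipses. Section~\ref{sec:poly} treats the boundary polynomial, and Section~\ref{sec:main} proves the result, which is Theorem~\ref{thm:main}. One point of wording needs attention. Part (b) is stated in~\cite{KRR} for ellipses, but the proof there passes to projective conics and detects them by a resultant. We state it for complex, possibly degenerate, conics. Example~\ref{ex:complex} shows that it is false for real ellipses.

\section{Preliminaries}\label{sec:prelim}

\subsection{Factorizations}

A {\em factorization} of $M$ is a family $A_i,B_j\in\sS^2$ with $M_{ij}=\langle A_i,B_j\rangle$. It is {\em psd} if all factors are psd, and {\em strict} if all are positive definite. Complex factorizations use complex symmetric matrices and the same bilinear form.

Since $\dim\sS^2=3$, the matrices with a factorization are exactly those in $\sV$. An invertible linear map $T$ of $\sS^2$ turns a factorization into the {\em equivalent} factorization $TA_i,\,(T^*)^{-1}B_j$. If $M$ has rank three, then the $A_i$ span $\sS^2$, so do the $B_j$, and all factorizations of $M$ are equivalent. The same holds over $\C$.

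The set $\sM$ is closed, by the following standard argument. Each $M\in\sM$ has a psd factorization with $\sum B_j=\Id$. Indeed, if $\sum B_j$ is invertible we change the basis of $\R^2$, and otherwise $M$ has rank at most one and scalar matrices will do. Now $\tr A_i$ is the $i$th row sum of $M$, so the factors stay bounded along any convergent sequence in $\sM$.

\subsection{Geometric description}

Let $M\in\sV$ have rows $m_1,\dots,m_p$, and choose a three-dimensional subspace $W\subseteq\R^q$ containing them. Each linear isomorphism $\pi:\sS^2\to W$ gives a factorization, defined by
\[
\pi(A_i)=m_i,\qquad \pi(C)=\big(\langle C,B_1\rangle,\dots,\langle C,B_q\rangle\big).
\]
If $M$ has rank three, then $W$ is the row space and every factorization arises in this way.

When $M\one=\one$, the rows lie in the plane $H=\{z\in W:\sum z_j=1\}$, and we put
\[
P=\operatorname{conv}(m_1,\dots,m_p),\qquad Q=H\cap\R^q_{\geq0}.
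\]
In rank three these are the polygons of~\cite{KRR}, up to an affine isomorphism. A solid ellipse $E\subseteq H$ is {\em nested} if $P\subseteq E\subseteq Q$.

\begin{lemma}\label{lem:dictionary}
The factorization given by $\pi$ is psd if and only if $\pi(\sS^2_+)$ is the cone over a nested ellipse $E$, and every nested ellipse occurs. In this case $A_i$ is singular if and only if $m_i\in\partial E$, and $B_j$ is singular if and only if $z_j$ vanishes somewhere on $E$.
\end{lemma}

\begin{proof}
The cone $\sS^2_+$ is circular, so some $\pi$ maps it onto the cone over any given ellipse in $H$. It is also self-dual: $B_j$ is psd if and only if $z_j\geq0$ on $\pi(\sS^2_+)$, and positive definite if and only if $z_j>0$ on $\pi(\sS^2_+)\setminus\{0\}$. So all $B_j$ are psd exactly when $\pi(\sS^2_+)\subseteq\R^q_{\geq0}$. In that case $H$ meets every ray of $\pi(\sS^2_+)$ and cuts out an ellipse $E\subseteq Q$. The claims about $A_i$ follow from $\pi(A_i)=m_i$.
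\end{proof}

\subsection{Comparison with earlier work}

The proof in~\cite{KRR} obtains the boundary polynomial from the resultant of three ternary quadrics, the First Fundamental Theorem for $\mathrm{GL}_3$ and a {\tt Maple} computation. Section~\ref{sec:poly} replaces all three. We also prove three points that are left implicit there: positive matrices of rank at most two are interior points, the listed components are irreducible, and the topological boundary is Zariski dense in each of them.

Several ingredients have precedents. Lemma~\ref{lem:dictionary} is the ellipse criterion of Gouveia, Robinson and Thomas~\cite{GRT}. In rank three, Lemma~\ref{lem:interior} corresponds to~\cite[Lemma 3.3]{KRR}. The rescaling in Lemma~\ref{lem:two} is the pencil of conics used in~\cite{KRR}, written in coordinates where no calculation is needed.

Cayley~\cite[p.~259]{Cayley} wrote the tangency of a line to a conic through three points as a linear relation among square roots. Rank-one factors are linked to Hadamard square roots in~\cite{GRT13}, and this link is used in~\cite[Section 4]{KRR} to restate a conjecture. Multiplying over sign changes is the general method for squaring a hypersurface coordinatewise~\cite[Section 3]{DGK}. Signed $3\times3$ determinants also appear in the study of phaseless rank~\cite{GG}. Sign conditions on six rank-one factors, in the spirit of Lemma~\ref{lem:alternate}, characterize unique factorizations in~\cite{DHKM}. Boundary components for nonnegative rank are parametrized by special factorizations in~\cite{KRS}. None of these results is assumed below.

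\section{The boundary polynomial}\label{sec:poly}

Let $N$ be a complex $3\times3$ matrix. Write
\[
D=\det N=X_1+X_2+X_3-Y_1-Y_2-Y_3,
\]
where the $X_k$ and the $Y_l$ are the monomials of the even and the odd permutations. Each $X_k$ shares exactly one entry with each $Y_l$, and this labels the nine entries by the pairs $(k,l)$. In particular, $w=X_1X_2X_3=Y_1Y_2Y_3$ is the product of all entries. Put
\begin{align*}
a&=X_1+X_2+X_3, & r&=X_1X_2+X_1X_3+X_2X_3, & \Theta&=D^2-4r-4s,\\
b&=Y_1+Y_2+Y_3, & s&=Y_1Y_2+Y_1Y_3+Y_2Y_3, & K&=(a^2-4r)-(b^2-4s),
\end{align*}
and define
\begin{equation}\label{eq:F}
F(N)=(\Theta^2-64rs)^2-512\,wD^3K.
\end{equation}
A {\em Hadamard square root} of $N$ is a complex matrix $R$ with $R_{ij}^2=N_{ij}$ for all $i,j$.

\begin{proposition}\label{prop:F}
The polynomial $F$ is irreducible over $\C$. It is homogeneous of degree $24$, and of degree $8$ in each row and each column. It vanishes at $N$ if and only if $N$ has a complex factorization whose six factors are singular.
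\end{proposition}

\begin{proof}
Let $R$ be a Hadamard square root, and write $\det R=\sum x_k-\sum y_l$ as above. Then $x_k^2=X_k$ and $y_l^2=Y_l$, and $e=x_1x_2x_3=y_1y_2y_3$ satisfies $e^2=w$. Let $\xi$ run over the four sums $\pm x_1\pm x_2\pm x_3$ with an even number of minus signs, and $\eta$ over the same sums of the $y_l$. Negating the entry labelled $(k,l)$ negates just $x_k$ and $y_l$, and such moves generate all even sign changes of the six terms. So, up to sign, the determinants of the Hadamard square roots of $N$ are the sixteen expressions $\xi-\eta$. We claim that
\begin{equation}\label{eq:product}
F(N)=\prod_{\xi,\eta}(\xi-\eta).
\end{equation}
We may assume $D\neq0$. Expanding gives
\[
f(t):=\prod_\xi(t-\xi)=(t^2-a)^2-4r-8et,\qquad
g(t):=\prod_\eta(t-\eta)=(t^2-b)^2-4s-8et.
\]
Hence $g-f=2D(t^2-\tau^2)$, where $\tau^2=K/(2D)$. The product in~\eqref{eq:product} is therefore
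\[
\prod_\xi g(\xi)=(2D)^4f(\tau)f(-\tau)=\big((K-2aD)^2-16rD^2\big)^2-512\,wD^3K.
\]
As $K-2aD=-(D^2+4r-4s)$, the expression in large parentheses equals $\Theta^2-64rs$. This proves~\eqref{eq:product}.

Each $\xi-\eta$ is linear in each row and column of $R$, which gives the degrees. These sixteen determinants are irreducible and pairwise nonproportional, and the sign changes of $R$ permute them transitively up to sign. A nonconstant factor of $F$, viewed as a polynomial in $R$, is invariant under sign changes. It is thus divisible by all sixteen, so $F$ is irreducible.

Finally, $F(N)=0$ if and only if some Hadamard square root is singular. This means that $N_{ij}=(u_i^Tv_j)^2=\langle u_iu_i^T,v_jv_j^T\rangle$ for some $u_i,v_j\in\C^2$. The matrices $uu^T$ are exactly the singular complex symmetric $2\times2$ matrices.
\end{proof}

From now on $I$ is a set of three row indices, $J$ is a set of three column indices, and $M_{IJ}$ is the corresponding submatrix. A factorization is {\em of type $(I,J)$} if $A_i=u_iu_i^T$ for $i\in I$ and $B_j=v_jv_j^T$ for $j\in J$.

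\begin{lemma}\label{lem:limit}
A complex factorization of $M$ is a limit of factorizations (of nearby matrices) that are equivalent to ones of type $(I,J)$ if and only if $F(M_{IJ})=0$.
\end{lemma}

\begin{proof}
The condition is necessary by Proposition~\ref{prop:F} and continuity. Conversely, let $F(M_{IJ})=0$. If $M_{IJ}$ is invertible, then all its factorizations are equivalent, so Proposition~\ref{prop:F} gives the claim without a limit. In general, write $M_{IJ}=\mathbf A\mathbf B$, where the $3\times3$ matrices $\mathbf A,\mathbf B$ hold the coordinates of the six factors in an orthonormal basis of $\sS^2$. Neither of the irreducible polynomials $\det\mathbf A$, $\det\mathbf B$ divides $F(\mathbf A\mathbf B)$: set the other matrix to $\Id$ and use the irreducibility of $F$. So the pairs with $\mathbf A\mathbf B$ invertible are dense in the complex hypersurface $F(\mathbf A\mathbf B)=0$.
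\end{proof}

The number of terms of $F$ can be found by expanding~\eqref{eq:F}. The following parity argument avoids the expansion. It is used for nothing else.

\begin{proposition}\label{prop:terms}
The polynomial $F$ has exactly $1035$ terms.
\end{proposition}

\begin{proof}
The entry labelled $(k,l)$ has exponent $\alpha_k+\beta_l$ in $X^\alpha Y^\beta$. So two such products coincide exactly when they differ by trading copies of $X_1X_2X_3$ for $Y_1Y_2Y_3$. As $F$ has degree $8$ in $X,Y$, there are $\binom{13}5-\binom{10}5=1035$ candidate monomials. We show that all of them occur. Write a candidate as $w^mX^\alpha Y^\beta$, where $m\leq2$ and $\alpha,\beta$ each have a zero entry. It arises from the exponent vectors $\gamma=(\alpha+(m-n)\one,\ \beta+n\one)$ with $0\leq n\leq m$.

Regard the $X_k,Y_l$ as six independent variables. The pure second derivatives of $\Theta$ equal $2$, and the mixed ones equal $-2$. By the product rule, the coefficient of $\Theta^4$ at $\gamma$ is
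\[
4!\,2^4\,c_\gamma/\gamma!,\qquad c_\gamma=\sum(-1)^{\text{number of mixed pairs}},
\]
where $\gamma!=\prod\gamma_k!$ and the sum runs over the $105$ ways to pair up the eight differentiations in $\partial^\gamma$. Thus $c_\gamma$ is odd, and the coefficient has $2$-adic valuation $7-\nu_2(\gamma!)$. This is less than $7$, because some entry of $\gamma$ exceeds $1$. Since $F\equiv\Theta^4\pmod{2^7}$, a candidate occurs in $F$ whenever just one of its exponent vectors maximizes $\nu_2(\gamma!)$. This settles $m=0$.

Formula~\eqref{eq:F} is invariant under permuting the $X_k$, permuting the $Y_l$, and exchanging $X$ with $Y$. We work up to these symmetries. For $m=1$ we have $|\alpha|+|\beta|=5$, say with $|\alpha|$ odd, so that $\alpha$ has exactly one odd entry. A tie means that $\prod(\alpha_k+1)$ and $\prod(\beta_l+1)$ have the same valuation. Then $\beta$ has an odd entry, hence two, and so the odd entry of $\alpha$ is $3$. This leaves $wX_1^3Y_1Y_2$. For $m=2$, the candidate $w^2X_1^2$ has $\gamma!=96,6,16$ and therefore occurs. This leaves $w^2X_1X_2$ and $w^2X_1Y_1$.

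We read off these three coefficients from $F=\Theta^4-128\,rs\Theta^2+4096\,r^2s^2-512\,wD^3K$. Each summand in the table comes from one exponent vector.
\[
\begin{array}{l|cccc|r}
 & \Theta^4 & rs\Theta^2 & r^2s^2 & wD^3K & F\\ \hline
wX_1^3Y_1Y_2 & -624+240 & -7 & 0 & 8 & -3584\\
w^2X_1X_2 & 16+5472+2064 & 96+12 & 0 & -18-24 & 15232\\
w^2X_1Y_1 & 240+5472+240 & 118 & 4 & 24+24 & -17344
\end{array}
\]
For the first column, inclusion--exclusion gives $c_\gamma=105-30\mu_1+12\mu_2-8\mu_3+16\mu_4$, where $\mu_k$ counts the sets of $k$ disjoint pure pairs. So $c_\gamma=-39,15,3,57,43$ for $\gamma$ of shape $41111$, $3221$, $332$, $221111$, $22211$. For the second column, $\Theta^2$ has coefficients $1,-4,6,4,24$ at the shapes $4,31,22,211,1111$. No entry of the last column is zero.
\end{proof}

\section{Matrices of psd rank at most two}\label{sec:main}

We first identify the interior of $\sM$, and then give one test for interior points and one for boundary points. A matrix is {\em positive} if all its entries are.

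Suppose that a positive matrix has a psd factorization in which all $A_i$, or all $B_j$, are positive definite. Then it has a strict factorization. To see this, take the self-adjoint map
\begin{equation}\label{eq:shift}
C\mapsto C+\epsilon\tr(C)\,\Id
\end{equation}
with $\epsilon>0$ small. Apply its inverse to the positive definite family, and the map itself to the other family, whose members are nonzero.

\begin{lemma}\label{lem:interior}
A matrix $M\in\sV$ is an interior point of $\sM$ if and only if it is positive and either has rank at most two or has a strict factorization.
\end{lemma}

\begin{proof}
Let $M$ be interior. If $M_{ij}=0$, then $(A_i,B_j)$ is a local minimum of the indefinite quadratic form $\langle A,B\rangle$ on $\sS^2\times\sS^2$, which is impossible. So $M$ is positive. Suppose it has rank three. For small $\epsilon>0$, the matrix $(\Id+\epsilon\one\one^T)^{-1}M$ has a psd factorization $A_i',B_j$. Then $A_i=A_i'+\epsilon\sum_kA_k'$ and $B_j$ factor $M$. The $A_i$ are positive definite because the $A_k'$ span $\sS^2$. Now use~\eqref{eq:shift}.

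Conversely, let $M$ satisfy the condition. Then every three-dimensional $W$ containing its rows admits an isomorphism $\pi:\sS^2\to W$ that gives a strict factorization. In rank three this is the hypothesis. In lower rank, the rows divided by their sums lie on a segment in the open orthant, and we apply Lemma~\ref{lem:dictionary} to a thin ellipse around this segment.

Suppose that matrices $M_n\in\sV\setminus\sM$ converge to $M$. Choose orthogonal matrices $O_n$ such that $O_n(\R^3\times0)$ contains the rows of $M_n$, and pass to a subsequence with $O_n\to O$. Take $\pi$ as above for $W=O(\R^3\times0)$. The maps $O_nO^{-1}\pi$ give factorizations of the $M_n$ that converge to a strict one. So $M_n\in\sM$ for large $n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:two}
Let $M$ be positive. If it has a psd factorization in which the singular $A_i$, or the singular $B_j$, lie on at most two rays, then $M$ is an interior point of $\sM$.
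\end{lemma}

\begin{proof}
By symmetry, assume this for the $A_i$. Choose an invertible matrix $U$ with columns $u_1,u_2$ such that each singular $A_i$ is a multiple of $u_1u_1^T$ or $u_2u_2^T$. We can arrange that $u_k^TB_ju_k>0$ for all $j,k$: if $u_k$ comes from some $A_i$ this follows from $M_{ij}>0$, and otherwise we take $u_k$ generic. Pass to the factors $U^{-1}A_iU^{-T}$ and $U^TB_jU$. Now the singular $A_i$ are diagonal, and every $B_j$ has positive diagonal.

Multiply the off-diagonal entries of all $A_i$ by $1+\epsilon$, and divide those of all $B_j$ by $1+\epsilon$. The inner products do not change. For small $\epsilon>0$, the $A_i$ remain psd and the $B_j$ become positive definite. Apply~\eqref{eq:shift} and Lemma~\ref{lem:interior}.
\end{proof}

For $v=(v_1,v_2)^T$ write $v^\perp=(-v_2,v_1)^T$.

\begin{lemma}\label{lem:alternate}
Let $M$ have a psd factorization of type $(I,J)$ in which the three points $[u_i]$ and the three points $[v_j^\perp]$ are distinct and alternate around the real projective line. Then $M\in\partial\sM$.
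\end{lemma}

\begin{proof}
Three pairwise nonproportional matrices of rank one span $\sS^2$, so $M$ has rank three. If $M$ is interior, then by Lemma~\ref{lem:interior} some equivalent factorization $TA_i,\,(T^*)^{-1}B_j$ is strict. The binary quartic $h(u)=\det T(uu^T)$ is positive at each $u_i$. For $u=v_j^\perp$, the nonzero matrix $T(uu^T)$ is orthogonal to the positive definite matrix $(T^*)^{-1}B_j$. It is therefore indefinite, and $h(v_j^\perp)<0$. So $h$ has six zeros on the projective line, which is impossible.
\end{proof}

Part (b) of the theorem concerns matrices whose entries may be negative, so that $P$ and $Q$ need not be nested. There, the vertices of $P$ and the edges of $Q$ mean the indexed points $m_i$ and lines $\{z_j=0\}$ of the projective plane $\mathbb P(W\otimes\C)$. We say that a {\em possibly degenerate conic} passes through three points and touches three lines if they form a limit of configurations for which a smooth complex conic does so.

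\begin{theorem}[Kubjas, Robeva and Robinson]\label{thm:main}
The two boundaries of $\sM$ are as follows.
\begin{enumerate}
\item[a.] Let $M\in\sM$ and $M\one=\one$. Then $M\in\partial\sM$ if and only if $M$ has a zero entry, or every nested ellipse passes through at least three vertices of $P$ and touches at least three edges of $Q$.
\item[b.] Let $M\in\sV$ and $M\one=\one$. Then $M\in\overline{\partial\sM}$ if and only if $M$ has a zero entry, or some possibly degenerate conic passes through three vertices of $P$ and touches three edges of $Q$.
\item[c.] The variety $\overline{\partial\sM}$ has exactly $pq+\binom p3\binom q3$ irreducible components, namely
\[
\sZ_{ij}=\{M\in\sV:M_{ij}=0\}\qquad\text{and}\qquad\sZ_{IJ}=\{M\in\sV:F(M_{IJ})=0\}.
\]
Thus $\sZ_{IJ}$ is the zero set of the $4\times4$ minors and one more polynomial. This polynomial has $1035$ terms and is homogeneous of degree $24$, and of degree $8$ in each row and each column of $M_{IJ}$.
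\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ By Lemma~\ref{lem:interior}, a zero entry puts $M$ on the boundary. So let $M$ be positive.

\underline{If:} Suppose that $M$ is interior. In rank three, Lemmas~\ref{lem:interior} and~\ref{lem:dictionary} give a nested ellipse that passes through no vertex of $P$. In lower rank, a thin ellipse around $P$ does the same.

\underline{Only if:} Suppose that $M\in\partial\sM$, and let $E$ be a nested ellipse. By Lemma~\ref{lem:two}, the corresponding psd factorization has three pairwise nonproportional singular $A_i$, and three such $B_j$. By Lemma~\ref{lem:dictionary}, three distinct points $m_i$ lie on $\partial E$, and three distinct lines $\{z_j=0\}$ touch $E$. The points are extreme in $E$, so they are vertices of $P$. Each point of tangency lies on an edge of $Q$, and this edge spans the tangent line because $\partial E$ is smooth.

\medskip
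$(c)$ Let $M\in\partial\sM$. Since $\sM$ is closed, $M$ has a psd factorization. If $M$ is positive, this factorization is of some type $(I,J)$ by Lemma~\ref{lem:two}, and so $F(M_{IJ})=0$. Hence the sets $\sZ_{ij}$ and $\sZ_{IJ}$ cover $\partial\sM$.

Let $\sZ$ be one of these sets. We define a polynomial map $\phi$ from an affine space to $\sZ$ by multiplying out factorizations. For $\sZ_{IJ}$ we use those of type $(I,J)$; the parameters are the $u_i$, the $v_j$ and the remaining factors. For $\sZ_{ij}$ we fix $A_i=\operatorname{diag}(1,0)$ and $B_j=\operatorname{diag}(0,1)$; the parameters are the remaining factors. The map $\phi$ has two properties.

First, it sends a nonempty open set of real parameters into $\partial\sM$. Take the remaining factors positive definite, and use Lemma~\ref{lem:alternate} for $\sZ_{IJ}$ and Lemma~\ref{lem:interior} for $\sZ_{ij}$.

Second, $\sZ$ lies in the closure of the image of the complex parameters. For $\sZ_{IJ}$ this is Lemma~\ref{lem:limit}. For $\sZ_{ij}$, every orthogonal pair $(A_i,B_j)$ is a limit of orthogonal pairs of nonzero matrices, and equivalence acts transitively on the latter.

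For a real polynomial $G$, these properties give
\[
G=0\text{ on }\sZ\cap\partial\sM\quad\Longrightarrow\quad G\circ\phi=0\quad\Longrightarrow\quad G=0\text{ on }\sZ,
\]
so the three conditions are equivalent. Hence $\sZ\subseteq\overline{\partial\sM}$. Moreover, the ideal of $\sZ$ is the kernel of the homomorphism $G\mapsto G\circ\phi$ into a polynomial ring. It is therefore prime, and $\sZ$ is irreducible.

None of these sets contains another. Indeed, the matrix unit at $(i,j)$ lies in all of them except $\sZ_{ij}$. A permutation matrix on $I\times J$, padded with zeros, lies outside $\sZ_{IJ}$ but in every other $\sZ_{I'J'}$, and it can be chosen in any given $\sZ_{ij}$. The claims about the polynomial are Propositions~\ref{prop:F} and~\ref{prop:terms}.

\medskip
$(b)$ By (c), we may assume that $M$ has no zero entry. An isomorphism $\pi:\sS^2\to W$ identifies the vertices with the points $[A_i]$ and the edges with the lines $\langle\,\cdot\,,B_j\rangle=0$. Every smooth complex conic is projectively equivalent to $\{\det=0\}$. The tangents of that conic are the lines $\langle\,\cdot\,,B\rangle=0$ with $B$ of rank one. So a smooth conic passes through the points indexed by $I$ and touches the lines indexed by $J$ exactly when the factorization is equivalent over $\C$ to one of type $(I,J)$. By Lemma~\ref{lem:limit}, a possibly degenerate conic does so exactly when $F(M_{IJ})=0$. Now apply (c).
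\end{proof}

If $M_{IJ}$ is positive and invertible, its Hadamard square roots are real, and the conic in (b) can be taken smooth and real. In general, neither property can be required.

\begin{example}\label{ex:complex}\rm
Consider the matrices
\[
N=\begin{bmatrix}1&1&1\\1&-1&4\\1&9&-1\end{bmatrix},\qquad
R=\begin{bmatrix}1&1&1\\1&\sqrt{-1}&2\\1&3&-\sqrt{-1}\end{bmatrix}.
\]
Here $\det N=-20$, and $R$ is a singular Hadamard square root of $N$. Dividing the rows of $N$ by their sums $3,4,9$ gives a matrix $M\in\overline{\partial\sM}$ for which $P$ and $Q$ are triangles. A real ellipse through the three vertices and tangent to the three lines would give real factors $A_i=\pm u_iu_i^T$ and $B_j=\pm v_jv_j^T$. This would force $M_{11}M_{12}M_{21}M_{22}\geq0$, which is false.

For a degenerate case, take three distinct points on a line that passes through the intersection of two of the three given lines. Two columns of $M_{IJ}$ are then proportional, so $F(M_{IJ})=0$ by~\eqref{eq:product}. No smooth conic contains the three points.
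\end{example}

\end{document}
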